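\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\N}{\mathbb N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\m}{\mathbf m}
\newcommand{\bk}{\mathbf k}
\newcommand{\bt}{\mathbf t}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Multivariable string amplitudes and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Saha--Sinha expansion of the beta function to open string amplitudes with any number of particles. We also determine when Rosengren's symmetric expansions hold with any number of variables and free parameters, and obtain the asymptotic expansions that he suggested for a remaining case.
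\end{abstract}

\maketitle

\section{Introduction}

At tree level, the scattering of four open strings is described by the beta function $B(x_1,x_2)$. Saha and Sinha \cite{ss} discovered that, for $\Re(\lambda)>0$,
\begin{multline}\label{ss}
B(x_1,x_2)=\sum_{k=0}^\infty\frac1{k!}\left(1-\lambda+\frac{(\lambda-x_1)(\lambda-x_2)}{\lambda+k}\right)_k\\
\times\left(\frac1{x_1+k}+\frac1{x_2+k}-\frac1{\lambda+k}\right),
\end{multline}
where $(a)_k=\Gamma(a+k)/\Gamma(a)$. This series resembles a sum of Feynman diagrams. It is symmetric, its terms are polynomials divided by propagators $x_j+k$, and it converges everywhere away from the poles.

Rosengren \cite{r} proved \eqref{ss}, together with more general expansions of
\begin{equation}\label{amps}
\mathcal B(\x)=\frac{\Gamma(x_1)\dotsm\Gamma(x_r)}{\Gamma(a+e_1(\x))},\qquad
\CC(\x)=\prod_{j=1}^r\frac{\Gamma(x_j)}{\Gamma(u-x_j)}
\end{equation}
for $r=2$ and $r=3$, respectively. Here $e_1(\x)=x_1+\dots+x_r$, and $\CC$ includes the Virasoro--Shapiro amplitude for closed strings. He started from finite identities with $r$ variables and $l<r$ free parameters $y_1,\dots,y_l$, and passed to infinite series for $(r,l)=(2,1)$ and $(3,1)$. For $(r,l)=(3,2)$, he found that the termwise limit cannot be taken, and suggested that there might be asymptotic expansions instead.

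Several authors have since looked for analogues with more variables. Bhat, Saha and Sinha \cite[\S 6]{bss} used dispersion relations to derive one-parameter series for totally symmetric multivariable versions of both amplitudes, and noted that further parameters could be inserted. They present this as a first step towards $N$-particle amplitudes, which are not totally symmetric. For the actual $N$-point open string amplitude $A(\x)$ of Koba and Nielsen \cite{kn}, series with restricted domains of convergence are known \cite{hp,afr}. There are also globally valid contour integrals \cite{em} and, for $N=5$, a globally valid hypergeometric formula \cite[\S 6]{afr}. Recently, Gomez, Lipinski Jusinskas and Kashyap \cite{gjk} proposed series that display the poles in all channels. Their numerators contain exponential functions of the variables, and for $N=4$ their series is different from \eqref{ss}. For $N=5$ they give numerical evidence, leaving the domain of convergence open.

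Our first main result, Theorem \ref{npt}, extends \eqref{ss} to all $N$. The amplitude has a variable $x_D$ for each diagonal $D$ of an $N$-gon. Given parameters $\lambda_D$ with positive real parts, we construct explicit polynomials $P_{T,\bk}$ such that, for all $\x$ outside the poles,
\begin{equation}\label{intro}
A(\x)=\sum_{T=\{D_1,\dots,D_{N-3}\}}\ \sum_{k_1=0}^\infty\dotsm\sum_{k_{N-3}=0}^\infty
\frac{P_{T,\bk}(\x)}{(x_{D_1}+k_1)\dotsm(x_{D_{N-3}}+k_{N-3})}.
\end{equation}
The outer sum is over triangulations, that is, planar cubic Feynman diagrams. When all $\lambda_D$ are equal, the expansion has dihedral symmetry, and for $N=4$ it is exactly \eqref{ss}. The series is iterated. The summations can be performed in any order and each converges absolutely, although the multiple series in general does not. We do not have an analogue of \eqref{intro} for $N\geq5$ closed strings.

Our second main result decides, for all $0\leq l<r$, whether Rosengren's expansions hold for the functions \eqref{amps}. Write $d=r-l$ and $\sigma=e_1(\x)-e_1(\y)$. For generic parameters the answer is as follows; see Theorems \ref{open} and \ref{closed} for precise statements.
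\begin{center}
\smallskip
\begin{tabular}{l|l|l}
& Expansion of $\mathcal B$ & Expansion of $\CC$\\ \hline
$d=1$ & holds iff $\Re(a+e_1(\y))>0$ & converges to another function\\
$d=2$ & holds iff $\Re(\sigma)<2$ & holds iff $\Re(du-2\sigma)>0$\\
$d\geq3$ odd & always holds & diverges, Euler summable to $\CC$\\
$d\geq4$ even & always holds & holds iff $\Re(du-2\sigma)>0$
\end{tabular}
\smallskip
\end{center}
The case left open in \cite{r} belongs to the upper right entry. For that entry we obtain a complete asymptotic expansion in Bessel functions, see Theorem \ref{asy}.

To prove \eqref{intro}, we distribute the Taylor coefficients of $A$ among the triangulations by a greedy rule. For the symmetric functions, we apply Cauchy's theorem on a line in the space of elementary symmetric polynomials. The lines come from \cite{r}, and the use of contour integrals is that of crossing symmetric dispersion relations \cite{bss,eggz}. What is new in that part is the analysis at infinity. The proofs of two analytic lemmas are collected in the Appendix.

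\section{Partial fraction expansions over triangulations}\label{tri}

The following view of \eqref{ss} will guide us. Expand $B$ in powers of $x_1-\lambda$ and $x_2-\lambda$, and assign each monomial to the variable with the larger exponent, sharing it equally in case of a tie. It turns out that the part assigned to $x_j$ has poles only in $x_j$, and that summing over these poles gives \eqref{ss}.

To generalize this, let $N=n+3\geq4$ and let $V$ be the set of diagonals of a convex $N$-gon. Two diagonals \emph{cross} if they are distinct and meet in the interior. A \emph{triangulation} $T\subseteq V$ is a maximal set of non-crossing diagonals; it has $n$ elements. We write $\N=\{0,1,2,\dots\}$.

For $\m\in\N^V$, let $\chi_T(\m)$ be the volume of the set of $\theta\in(0,1)^V$ such that
\begin{equation}\label{greedy}
\text{each $E\notin T$ crosses some $D\in T$ with } m_D+\theta_D>m_E+\theta_E.
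\end{equation}
This is a rational number, since \eqref{greedy} depends on $\theta$ only through the ordering of its components. We need three properties.
\begin{enumerate}
\item[(i)] $\sum_T\chi_T(\m)=1$.
\item[(ii)] If $\chi_T(\m)\neq0$, then each $E\notin T$ crosses some $D\in T$ with $m_D\geq m_E$.
\item[(iii)] For $D\in T$, $\chi_T(\m)$ is independent of $m_D$ in the range $m_D>\max_{E\notin T}m_E$. If $m_D$ is in that range for all $D\in T$, then $\chi_T(\m)=1$.
\end{enumerate}
The last two are immediate. For (i), we may assume that the numbers $m_E+\theta_E$ are distinct, and list the diagonals so that they decrease. If $T$ satisfies \eqref{greedy}, then a diagonal belongs to $T$ if and only if it crosses no earlier member of $T$. This rule determines a unique set, which is indeed a triangulation satisfying \eqref{greedy}.

Fix $\lambda\in\mathbb C^V$ with $\Re(\lambda_E)>0$ for all $E$, and put $\xi_E=x_E-\lambda_E$. We define an operator on convergent power series at $\x=\lambda$ by
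$$L_T\sum_\m c_\m\xi^\m=\sum_\m\chi_T(\m)c_\m\xi^\m.$$
By (i), $\sum_TL_T$ is the identity.

Let us compute the action of $L_T$ on a partial fraction. For $S\subseteq T$ and $\m\in\N^{V\setminus S}$, let
\begin{equation}\label{W}
W_{T,\m}(\mathbf z)=\prod_{D\in S}(1-z_D)\sum_{\mathbf j\in\N^S}\chi_T(\mathbf j,\m)\,\mathbf z^{\mathbf j}.
\end{equation}
Its coefficients are iterated differences of $\chi_T$, so they have modulus at most $2^n$. By (iii), $W_{T,\m}$ is a polynomial of degree at most $1+\max_{E\notin T}m_E$ in each variable. Moreover, $W_{T,\m}(1,\dots,1)=1$ when $S=T$. If we write
\begin{equation}\label{z}
z_D=\frac{\lambda_D-x_D}{\lambda_D+k_D},
\end{equation}
then $x_D+k_D=(\lambda_D+k_D)(1-z_D)$, and the geometric series gives
\begin{equation}\label{Lpf}
L_T\frac{\xi^\m}{\prod_{D\in S}(x_D+k_D)}=\frac{\xi^\m\,W_{T,\m}(\mathbf z)}{\prod_{D\in S}(x_D+k_D)}.
\end{equation}

The key fact is that $L_T$ turns convergence in a restricted domain into convergence everywhere. Let
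$$\Gamma_T=\prod_{D\in T}\Gamma(x_D),\qquad \Omega_T=\{\x\in\mathbb C^V:\ \Re(x_E)>0\text{ for }E\notin T\}.$$
Let $\mathcal F_T$ be the space of functions $f$ such that $f/\Gamma_T$ is holomorphic in $\Omega_T$ and, for $D\in T$ and $k\in\N$, the residue of $f$ at $x_D=-k$ is a polynomial of degree at most $k$ in each $x_E$ with $E$ crossing $D$. Let $\mathcal M_T$ be the space of $f$ such that $f/\Gamma_T$ is entire. Both spaces are equipped with the seminorms $\max|f/\Gamma_T|$ over compact subsets of the respective domain. A series converges \emph{normally} if it converges absolutely in each seminorm. The operators
$$\Pi_{D,k}f=\frac1{x_D+k}\Res_{x_D=-k}f,\qquad D\in T,\quad k\in\N,$$
commute and act continuously on $\mathcal F_T$.

\begin{proposition}\label{key}
For $f\in\mathcal F_T$, the power series $L_Tf$ extends to an element of $\mathcal M_T$. The resulting map $L_T:\mathcal F_T\to\mathcal M_T$ is continuous.
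\end{proposition}

\begin{proof}
Fix $0<\delta<1$ with $\delta<\Re(\lambda_E)$ for all $E$. Given $b\geq1$, we will extend and estimate $L_Tf/\Gamma_T$ on the polydisc $U=\{|\xi_E|\leq b\delta,\ E\in V\}$. Choose first $\rho>b^{|V|}$, and then $K\in\N$ so that $|\lambda_D+k|>\rho$ for $D\in T$ and $k>K$.

Put $\Pi_D'=1-\sum_{k=0}^K\Pi_{D,k}$. Expanding
$$f=\prod_{D\in T}\Big(\Pi_D'+\sum_{k=0}^K\Pi_{D,k}\Big)f$$
expresses $f$ as a finite sum of terms $g/\prod_{D\in S}(x_D+k_D)$, where $S\subseteq T$, $k_D\leq K$ and $g$ is independent of the variables indexed by $S$. The function $g$ is holomorphic near the polydisc
$$|\xi_D|\leq\rho\quad(D\in T\setminus S),\qquad|\xi_E|\leq\delta\quad(E\notin T).$$
By the maximum principle, its maximum modulus $\|g\|$ there is a continuous seminorm of $f$. If $E$ crosses a member of $S$, then $g$ is a polynomial of degree at most $K$ in $x_E$.

Write $g=\sum_\m g_\m\xi^\m$, where $\m\in\N^{V\setminus S}$. By \eqref{Lpf}, it is enough to show that
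\begin{equation}\label{gs}
\sum_\m\max_U\big|g_\m\xi^\m W_{T,\m}(\mathbf z)\big|
\end{equation}
is at most a constant times $\|g\|$. Let $p=\max_{D\in T\setminus S}m_D$, with $p=0$ if $S=T$. Consider a non-zero term and a diagonal $E\notin T$. If $E$ crosses a member of $S$, then $m_E\leq K$. Otherwise, (ii) gives $m_E\leq p$. Hence, all components of $\m$ are at most $K+p$. In particular, there are at most $(K+p+1)^{|V|}$ non-zero terms for each $p$.

By Cauchy's inequality, $|g_\m\xi^\m|\leq\|g\|\rho^{-p}b^{|\m|}$ on $U$, where $|\m|=\sum m_E$. Since $|z_D|\leq b$ on $U$, we also have
$$|W_{T,\m}(\mathbf z)|\leq2^n(K+p+2)^nb^{|S|(K+p+1)}.$$
Thus, \eqref{gs} is at most
$$2^n\|g\|\sum_{p=0}^\infty(K+p+2)^{n+|V|}\,b^{|V|(K+p+1)}\rho^{-p},$$
which converges by the choice of $\rho$.
\end{proof}

\section{Expansions of $N$-point open string amplitudes}\label{nps}

Label the vertices of the polygon $0,1,\dots,n+1,\infty$. For $\mathbf v\in(0,1)^n$, put $v_0=v_{n+1}=0$ and $H_{a,b}=1-v_av_{a+1}\dotsm v_b$. To the diagonals we associate the cross-ratios
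$$u_{\{p,\infty\}}=v_p,\qquad u_{\{i,j\}}=\frac{H_{i,j}H_{i+1,j-1}}{H_{i,j-1}H_{i+1,j}}\quad(i<j\leq n+1),$$
which take values in $(0,1)$. The Koba--Nielsen amplitude is
\begin{equation}\label{kn}
A(\x)=\int_{(0,1)^n}\prod_{E\in V}u_E^{x_E}\prod_{p=1}^n\frac{dv_p}{v_p(1-v_p)}.
\end{equation}
It is classical that $A$ is invariant under the action of the dihedral group on $V$, see \cite{kn,b} or \cite[\S 2]{afr}. By telescoping,
\begin{equation}\label{tel}
H_{a,b}=\prod_{0\leq i<a,\ b<j\leq n+1}u_{\{i,j\}},\qquad1\leq a\leq b\leq n.
\end{equation}
In particular, $v_p(1-v_p)$ is a product of distinct cross-ratios. Hence, \eqref{kn} converges absolutely when all $\Re(x_E)>0$.

We will use the expansion of $A$ in a single channel, known in physics as dual resonance \cite[\S 5.4]{afr}. As we need locally uniform convergence, with no restriction on the variables indexed by $T$, we give a proof in the Appendix.

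\begin{lemma}\label{dual}
For each triangulation $T$, the function $A$ extends to an element of $\mathcal F_T$. For each $D\in T$ we have $A=\sum_{k=0}^\infty\Pi_{D,k}A$, with normal convergence in $\mathcal F_T$.
\end{lemma}

For $\bk\in\N^T$, let $R_{T,\bk}$ be the $n$-fold residue of $A$ at $x_D=-k_D$, $D\in T$. Every $E\notin T$ crosses a member of $T$, so $R_{T,\bk}$ is a polynomial in the remaining variables. (Explicit generating functions are given in \cite[\S 3.2]{afr}.) We expand it as
$$R_{T,\bk}=\sum_{\m\in\N^{V\setminus T}}R_{T,\bk,\m}\,\xi^\m$$
and define, with notation as in \eqref{W} and \eqref{z},
\begin{equation}\label{P}
P_{T,\bk}(\x)=\sum_{\m\in\N^{V\setminus T}}R_{T,\bk,\m}\,\xi^\m\,W_{T,\m}(\mathbf z).
\end{equation}
This finite sum is a polynomial in $\x$ and a rational function of $\lambda$. It reduces to $R_{T,\bk}$ when $x_D=-k_D$ for all $D\in T$.

\begin{theorem}\label{npt}
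Let $N\geq4$ and $\Re(\lambda_E)>0$ for all $E\in V$. Order the diagonals of each triangulation $T=\{D_1,\dots,D_n\}$ arbitrarily. Then, for all $\x\in(\mathbb C\setminus(-\N))^V$, the meromorphic continuation of $A$ is given by
\begin{equation}\label{main}
A(\x)=\sum_T\sum_{k_{D_1}=0}^\infty\dotsm\sum_{k_{D_n}=0}^\infty\frac{P_{T,\bk}(\x)}{\prod_{D\in T}(x_D+k_D)}.
\end{equation}
Each successive summation converges absolutely and locally uniformly, and the contribution of $T$ is independent of its ordering. If all $\lambda_E$ are equal, the terms are permuted by the dihedral group.
\end{theorem}

\begin{proof}
For each $i$, apply the continuous operator $\prod_{j<i}\Pi_{D_j,k_{D_j}}$ to the case $D=D_i$ of Lemma \ref{dual}. Combining the resulting identities gives
$$A=\sum_{k_{D_1}=0}^\infty\dotsm\sum_{k_{D_n}=0}^\infty\frac{R_{T,\bk}}{\prod_{D\in T}(x_D+k_D)},$$
where each summation converges normally in $\mathcal F_T$. By Proposition \ref{key}, we may apply $L_T$ termwise, and each summation then converges normally in $\mathcal M_T$. By \eqref{Lpf}, this shows that the contribution of $T$ to \eqref{main} is $L_TA$. The function $\sum_TL_TA$ is meromorphic in $\mathbb C^V$ and agrees with $A$ near $\x=\lambda$, which proves \eqref{main}. The last statement holds since $A$ and the rule \eqref{greedy} are dihedrally invariant.
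\end{proof}

We give two examples, with all parameters equal to $\lambda$. If $N=4$ and $T$ corresponds to $x_1$, then $R_{T,k}=(1-x_2)_k/k!$ and $W_{T,m}(z)=z^m(1+z)/2$. The factor $z^m$ replaces $x_2$ by $\lambda+z(x_2-\lambda)$, so the term in \eqref{main} is
$$\frac1{k!}\left(1-\lambda+\frac{(\lambda-x_1)(\lambda-x_2)}{\lambda+k}\right)_k\left(\frac1{x_1+k}-\frac1{2(\lambda+k)}\right).$$
Adding the other triangulation gives \eqref{ss}. By Theorem \ref{open} below, the condition $\Re(\lambda)>0$ is necessary already in this case.

If $N=5$, let $x_1$, $x_2$ correspond to $T$. Let $x_3$, $x_4$, $x_5$ correspond to the diagonals crossing only the first, only the second, and both members of $T$. The binomial theorem gives
$$R_{T,(k_1,k_2)}=\sum_{j=0}^{\min(k_1,k_2)}\frac{(x_3+x_4-x_5)_j(1-x_3)_{k_1-j}(1-x_4)_{k_2-j}}{j!\,(k_1-j)!\,(k_2-j)!}.$$
The weight $\chi_T(j_1,j_2,0,0,0)$ is $1/5$, $1/2$ or $1$, according as two, one or none of $j_1$, $j_2$ vanish. Hence, the five terms with $\bk=0$ add up to
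$$\sum_{T=\{D,E\}}\frac1{x_Dx_E}-\frac1\lambda\sum_{D\in V}\frac1{x_D}+\frac1{\lambda^2},$$
which is the five-point analogue of the first term in \eqref{ss}. When $\lambda$ and all $x_j$ equal $2$, the term with $k_1=k_2=k$ is $(2k+1)/(5(k+2)^2)$. So the iterated sums in \eqref{main} cannot in general be replaced by absolutely convergent multiple sums.

\section{Partial fraction expansions for symmetric meromorphic functions}

We now turn to symmetric functions. Let $\x\in\mathbb C^r$ and $\y\in\mathbb C^l$, where $0\leq l<r$, and put
$$X(z)=\prod_{j=1}^r(z+x_j),\qquad Y(z)=\prod_{j=1}^l(z+y_j),\qquad Q=\frac XY.$$
As before, $d=r-l$ and $\sigma=e_1(\x)-e_1(\y)$. Following \cite[\S 2]{r}, we consider the \emph{line} of vectors $\bt(w)$, defined up to permutations by
\begin{equation}\label{line}
\prod_{j=1}^r(z+t_j(w))=X(z)-wY(z),\qquad w\in\mathbb C.
\end{equation}
Then $\bt(0)=\x$. Moreover, $e_1(\bt(w))$ equals $e_1(\x)$ if $d\geq2$ and $e_1(\x)-w$ if $d=1$. At the point $w_k=Q(k)$, we can write
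$$\bt(w_k)=(-k,b_{k,1},\dots,b_{k,r-1}).$$
From now on we assume that none of the numbers $x_j$, $y_j$, $b_{k,j}$ lies in $-\N$, so that all factors in \eqref{ak} below are finite. This implies that the $w_k$ are distinct and non-zero, and that $Q'(k)\neq0$.

Let $F(\x)=\Phi(\x)\prod_j\Gamma(x_j)$, with $\Phi$ symmetric and entire. The infinite analogue of Rosengren's identity is $F(\x)=\sum_{k=0}^\infty a_k$, where
\begin{equation}\label{ak}
a_k=\frac{(-1)^k}{k!}\,\Phi(\bt(w_k))\prod_{j=1}^{r-1}\Gamma(b_{k,j})\left(\sum_{j=1}^r\frac1{x_j+k}-\sum_{j=1}^l\frac1{y_j+k}\right).
\end{equation}
By symmetry, $f(w)=F(\bt(w))$ is meromorphic, with at most simple poles at the $w_k$. The last factor in \eqref{ak} is $Q'(k)/Q(k)$, so the local substitution $w=Q(z)$ gives
\begin{equation}\label{res}
\Res_{w=w_k}\frac{f(w)}w=\frac{Q'(k)}{Q(k)}\Res_{z=k}f(Q(z))=-a_k.
\end{equation}
Replacing $\x$ by another point $\bt(v)$ on the line replaces $Q$ by $Q-v$ and leaves the $b_{k,j}$ unchanged. The identity $F(\x)=\sum a_k$ then becomes
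\begin{equation}\label{onl}
f(v)=\sum_{k=0}^\infty a_k\frac{w_k}{w_k-v}.
\end{equation}
We say that the expansion of $F$ \emph{holds on the line} if \eqref{onl} is true for all $v\notin\{w_0,w_1,\dots\}$.

Near infinity, $Q(z)^{1/d}=z+\sigma/d+\OO(1/z)$ has an inverse
$$\psi(\zeta)=\zeta-\sigma/d+\OO(1/\zeta).$$
By \emph{good circles} we mean the circles $|w|=(m+\theta)^d$, where $m\in\N$ is large and $\theta$ is a fixed real number with $\theta-\Re(\sigma)/d\notin\mathbb Z$. Since $|w_k|^{1/d}=k+\Re(\sigma)/d+o(1)$, there is exactly one $w_k$ between consecutive good circles.

\begin{proposition}\label{crit}
If the mean of $|f|$ over good circles tends to $0$, then the expansion of $F$ holds on the line. Conversely, if it holds on the line, then $f(v)\to0$ as $v\to\infty$ along any ray from the origin other than the positive real axis.
\end{proposition}

\begin{proof}
For the first part, integrate $f(w)/(w-v)$ over good circles and use \eqref{res}. For the second part, the case $v=0$ shows that $\sum a_k$ converges. As $v\to\infty$ along the ray, $w_k/(w_k-v)\to0$ for each $k$. The difference between consecutive such factors is $\OO\big(|v|(k+1)^{d-1}/(k^d+|v|)^2\big)$, so their total variation stays bounded. The claim follows by summation by parts.
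\end{proof}

When $w=\zeta^d$ is large, $\bt(w)$ has the $d$ large components $-\psi(e^{2\pi ij/d}\zeta)$, $0\leq j<d$. The other components form a vector $\mathbf s(w)$, which tends to $\y$ up to permutations. Let $G(w)$ be the product of $\Gamma(t_j(w))$ over the large components. The following estimate, valid for arbitrary $\x$ and $\y$, is proved in the Appendix.

\begin{lemma}\label{gam}
If $d\geq2$ and $\zeta\to\infty$ with $|\arg\zeta|\leq3\pi/(2d)$, then, uniformly,
$$G(\zeta^d)=-\frac{(2\pi)^{d/2}\,\zeta^{\sigma-d/2}\,e^{-\pi\zeta\cot(\pi/d)}}{2\sin\pi\psi(\zeta)}\,(1+o(1)).$$
\end{lemma}

For $d\geq2$ and $|\arg\zeta|\leq\pi/d$, we have $|\sin\pi\psi(\zeta)|\asymp e^{\pi|\Im\zeta|}$ on good circles. Here, $\asymp$ means that the quotient is bounded above and below by positive constants.

For $d=1$ we use a standard consequence of Stirling's formula and the reflection formula. If $z\to\infty$ and $z+\alpha$ keeps a fixed distance from $-\N$, then
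\begin{equation}\label{ratio}
\frac{\Gamma(z+\alpha+\OO(1/z))}{\Gamma(z+\beta+\OO(1/z))}=\OO\big(|z|^{\Re(\alpha-\beta)}\big).
\end{equation}
On non-real rays, the quotient is asymptotic to $z^{\alpha-\beta}$.

\section{Symmetric expansions of open string type}

If $d\geq2$, the denominator of $\mathcal B$ in \eqref{amps} is constant on the line, so we may omit it.

\begin{theorem}\label{open}
If $d=1$, the expansion of $\mathcal B$ holds on the line if and only if $\Re(a+e_1(\y))>0$. If $d=2$, the expansion of $\prod_j\Gamma(x_j)$ holds on the line if and only if $\Re(\sigma)<2$. If $d\geq3$, the latter expansion always holds, and it converges geometrically.
\end{theorem}

\begin{proof}
For $d=1$,
$$f(w)=\frac{\Gamma(-\psi(w))}{\Gamma(a+e_1(\x)-w)}\prod_{j=1}^l\Gamma(s_j(w)),$$
where the product has a non-zero limit. By \eqref{ratio}, $f(w)=\OO(|w|^{-\Re(a+e_1(\y))})$ on good circles, and this is the exact order on the imaginary axis. We now apply both parts of Proposition \ref{crit}.

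For $d\geq2$, we have $f(w)=G(w)\prod_j\Gamma(s_j(w))$. By Lemma \ref{gam}, the mean of $|f|$ over the $m$-th good circle is $\OO(m^{\Re(\sigma)-2})$ if $d=2$, and is exponentially small if $d\geq3$. This proves sufficiency. By \eqref{res}, we also have
$$|a_k|\asymp k^{\Re(\sigma)-d/2-1}e^{-\pi k\cot(\pi/d)}.$$
This gives geometric convergence for $d\geq3$, and divergence for $d=2$, $\Re(\sigma)\geq2$.
\end{proof}

For $(r,l)=(2,1)$, the sufficiency is \cite[Cor.\ 3.1]{r}. As an example with $(r,l)=(3,0)$, we have for $x>0$
$$\Gamma(x)^3=3\sum_{k=0}^\infty\frac{(-1)^k}{k!\,(x+k)}\left|\Gamma\big(x+e^{\pi i/3}(x+k)\big)\right|^2.$$
The case $(r,l)=(4,0)$, $x_j=1/2$, is the classical summation
$$\frac\pi8=\sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)\cosh((2k+1)\pi/2)}.$$

\section{Symmetric expansions of closed string type}

For $F=\CC$, the outcome depends on the parity of $d$. We use the notation $\CC$ for vectors of any length. Let
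$$\kappa=du-2\sigma,\qquad \mu=\big|\{y_1,\dots,y_l\}\cap(u+\N)\big|,$$
so that $\mu=0$ generically. If $\CC$ vanishes on the whole line, then all $a_k=0$. Otherwise, we may choose the base point so that $\CC(\x)\neq0$.

\begin{theorem}\label{closed}
Let $F=\CC$ and assume that $\CC(\x)\neq0$.
\begin{enumerate}
\item[(a)] If $d$ is even, the expansion holds on the line if and only if $\Re(\kappa)+d\mu>0$.
\item[(b)] If $d\geq3$ is odd, then $|a_k|^{1/k}\to e^{\pi\tan(\pi/2d)}$, so $\sum a_k$ diverges. However, it is always Euler summable to $\CC(\x)$. That is, for all small $\varepsilon>0$,
\begin{equation}\label{euler}
\CC(\x)=\sum_{m=0}^\infty\sum_{k=0}^m\binom mk\varepsilon^{k+1}(1-\varepsilon)^{m-k}a_k,
\end{equation}
where the outer sum converges geometrically.
\item[(c)] If $d=1$, then $\sum a_k$ converges absolutely, but \eqref{onl} holds at most for a discrete set of $v$.
\end{enumerate}
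\end{theorem}

\begin{proof}
The function $h(w)=\CC(\mathbf s(w))$ is single-valued and bounded for large $w$, so it is holomorphic at infinity. Suppose that $y\in u+\N$ is one of the $y_j$. By \eqref{line}, $\prod_j(t_j(w)-y)=X(-y)$, which is non-zero since $\CC(\x)\neq0$. The large components contribute a factor of modulus $\asymp|w|$. Hence, the product over the components tending to $y$ has modulus $\asymp|w|^{-1}$. It follows that $|h(w)|\asymp|w|^{-\mu}$.

Let a tilde indicate that each $x_j$ and $y_j$ is replaced by $u-x_j$ and $u-y_j$. Substituting $-z-u$ for $z$ in \eqref{line} shows that the numbers $u-t_j(w)$ are the components of $\tilde\bt((-1)^dw)$. Therefore,
\begin{equation}\label{parity}
f(w)=h(w)\frac{G(w)}{\tilde G((-1)^dw)},\qquad\tilde\sigma-\sigma=\kappa.
\end{equation}

If $d$ is even, Lemma \ref{gam} gives
$$f(\zeta^d)=h(\zeta^d)\,\zeta^{-\kappa}\,\frac{\sin\pi\tilde\psi(\zeta)}{\sin\pi\psi(\zeta)}\,(1+o(1)),\qquad|\arg\zeta|\leq\frac\pi d.$$
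The quotient of sines is bounded on good circles and has a non-zero limit on the ray $\arg\zeta=\pi/d$. Thus, (a) follows from Proposition \ref{crit}.

Let $d\geq3$ be odd. For $0\leq\pm\arg\zeta\leq\pi/d$, we write $-\zeta^d=\eta^d$ with $\eta=e^{\mp\pi i/d}\zeta$, and apply Lemma \ref{gam} to $\tilde G(\eta^d)$. We have $\sin\pi\tilde\psi(\eta)=\OO(|e^{\pm\pi i\eta}|)$ and
$$\pi\eta\left(\cot\frac\pi d\pm i\right)-\pi\zeta\cot\frac\pi d=\tau\zeta,\qquad\tau=\pi\tan\frac\pi{2d}.$$
This gives
\begin{equation}\label{odd}
f(\zeta^d)\sin\pi\psi(\zeta)=\OO\big(|\zeta|^{-\Re(\kappa)-d\mu}e^{\tau\Re\zeta}\big),\qquad|\arg\zeta|\leq\frac\pi d.
\end{equation}
For $|\arg\zeta|\leq\pi/(2d)$, these estimates are two-sided. Hence, by \eqref{res},
$$|a_k|\asymp k^{-\Re(\kappa)-d\mu-1}e^{\tau k}.$$

We continue the power series $\mathcal A(q)=\sum a_kq^k$ by Lindel\"of's method \cite{l}. Take a good circle $|w|=\rho^d$, enclosing precisely $w_0,\dots,w_K$, and let $\Sigma=\{|\zeta|\geq\rho,\ |\arg\zeta|\leq\pi/d\}$. For $0<q<e^{-\tau}$, the residue theorem and \eqref{odd} give
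\begin{equation}\label{lind}
\mathcal A(q)=\sum_{k=0}^Ka_kq^k-\frac d{2\pi i}\int_{\partial\Sigma}q^{\psi(\zeta)}f(\zeta^d)\,\frac{d\zeta}\zeta.
\end{equation}
For complex $q$, the integrand on the two rays is bounded by a power of $|\zeta|$ times
$$\exp\left(|\zeta|\Big((\tau+\log|q|)\cos\frac\pi d-(\pi-|\arg q|)\sin\frac\pi d\Big)\right).$$
Since $\tau<\frac\pi2\tan(\pi/d)$, the integral is holomorphic in a half-disc $\Re(q)>0$, $|q|<q_0$, with $q_0>1$. At $q=1$ the contributions of the rays cancel, so the right-hand side of \eqref{lind} is
$$\sum_{k=0}^Ka_k+\frac1{2\pi i}\oint_{|w|=\rho^d}f(w)\frac{dw}w=f(0).$$
Thus, $\mathcal A$ extends to a neighbourhood of the closed disc with diameter $[0,1]$, and $\mathcal A(1)=\CC(\x)$. For small $\varepsilon$, the map $p\mapsto\varepsilon p/(1-(1-\varepsilon)p)$ sends the closed unit disc into this neighbourhood. Consequently,
$$\frac\varepsilon{1-(1-\varepsilon)p}\,\mathcal A\left(\frac{\varepsilon p}{1-(1-\varepsilon)p}\right)=\sum_{m=0}^\infty p^m\sum_{k=0}^m\binom mk\varepsilon^{k+1}(1-\varepsilon)^{m-k}a_k$$
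has radius of convergence greater than $1$. Letting $p=1$ proves (b).

Finally, if $d=1$, then for large $z$
\begin{equation}\label{done}
f(Q(z))=h(Q(z))\frac{\Gamma(-z)}{\Gamma(u+z)}.
\end{equation}
Hence $a_k=\OO(1/|k!\,\Gamma(u+k)|)$, and the two sides of \eqref{onl} differ by an entire function of $v$. On the ray $\arg v=3\pi/4$, the right-hand side tends to $0$, whereas $|f(v)|\to\infty$ by Stirling's formula. So this entire function is not identically zero.
\end{proof}

For $(r,l)=(3,1)$, part (a) contains \cite[Cor.\ 5.1]{r}, and shows that the condition given there is necessary unless $y_1\in u+\N$.

\section{Asymmetric and asymptotic expansions of closed string type}

Throughout this section $d=1$. We give two replacements for the identity that fails in Theorem \ref{closed}(c). Neither requires $\CC(\x)\neq0$.

The first is to cancel the growth of \eqref{done} at the cost of a second family of poles. Let
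$$F(\x)=\CC(\x)\frac{\Gamma(b-e_1(\x))}{\Gamma(a+e_1(\x))}.$$
The new poles of $f$ are among the points $w_k'=e_1(\x)-b-k$. We assume that these differ from $0$ and from all $w_j$, and still define $a_k$ by \eqref{ak}.

\begin{proposition}\label{asym}
If $\Re(2e_1(\y)+a+u-b)>0$, then
$$F(\x)=\sum_{k=0}^\infty a_k+\sum_{k=0}^\infty\frac{(-1)^k\,\CC(\bt(w_k'))}{k!\,\Gamma(a+b+k)}\cdot\frac1{b+k-e_1(\x)},$$
where both series converge absolutely.
\end{proposition}

\begin{proof}
Let $\eta$ denote the real part in the hypothesis. By \eqref{ratio},
$$f(w)=h(w)\,\frac{\Gamma(-\psi(w))}{\Gamma(a+e_1(\x)-w)}\cdot\frac{\Gamma(b-e_1(\x)+w)}{\Gamma(u+\psi(w))}=\OO(|w|^{-\eta})$$
at a fixed distance from the points $w_k$, $w_k'$. Integrating over small circles shows that the residues of $f(w)/w$ at these points are $\OO(k^{-1-\eta})$. Integrating over large circles that stay away from them gives the identity.
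\end{proof}

For $r=2$, this is \cite[Cor.\ 4.1]{r}. For $r=3$, it gives a convergent expansion of the Virasoro--Shapiro amplitude involving both parameters $y_1$ and $y_2$.

For the second replacement we return to $F=\CC$. Consider the finite identity with $(r,l)=(3,2)$ at the end of \cite[\S 5]{r}, with truncation index $\nu$. Divide it by $\nu^{3u-2e_1(\x)-3}$, so that its left-hand side tends to $\CC(\x)$. The $k$-th term on the right then behaves as $a_k\nu^{2w_k}$, which is the obstruction found in \cite{r}. It is therefore natural to keep these powers of $\nu$ and study their sum.

With $\ell=\log\nu$, let
$$E(z)=h(Q(z))\frac{Q'(z)}{Q(z)}\,e^{2\ell(Q(z)-z-\sigma)},\qquad p_m(\ell)=\frac1{2\pi i}\oint(z+u)_mE(z)\,dz,$$
where the integral is over a large circle. Since $Q(z)-z-\sigma=\OO(1/z)$, $p_m$ is a polynomial of degree at most $m$, and $p_0=\CC(\y)$. We write $J_u$ for the Bessel function.

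\begin{theorem}\label{asy}
Let $l=r-1$ and $M\in\N$. As $\nu\to+\infty$,
$$\sum_{k=0}^\infty a_k\nu^{2w_k}=\CC(\x)+\nu^{2\sigma-u}\left(\sum_{m=0}^{M-1}p_m(\log\nu)\frac{J_{u+m}(2\nu)}{\nu^m}+\OO\left(\frac{(\log\nu)^M}{\nu^{M+1/2}}\right)\right).$$
If $\CC(\y)\neq0$, the left-hand side thus tends to $\CC(\x)$ if and only if $\Re(u-2\sigma)>-1/2$.
\end{theorem}

\begin{proof}
Let $\rho>e\nu$ belong to $\N+1/2$. Let $\Lambda$ be the positively oriented contour formed by the left half of $|z|=\nu$, the right half of $|z|=\rho$, and the two imaginary segments joining them. Since $Q$ is univalent near infinity, for large $\nu$ the curve $Q(\Lambda)$ encloses $0$ and precisely those $w_k$ with $k<\rho$. By \eqref{res} and \eqref{done},
\begin{equation}\label{mb}
\CC(\x)-\sum_{k<\rho}a_k\nu^{2w_k}=\frac{\nu^{2\sigma}}{2\pi i}\oint_\Lambda\gamma(z)E(z)\,dz,\qquad\gamma(z)=\frac{\Gamma(-z)\,\nu^{2z}}{\Gamma(u+z)}.
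\end{equation}
Write $\beta=\pi/2-|\arg z|$. Stirling's formula, combined with the reflection formula near the real axis, gives on $\Lambda$
$$\gamma(z)=\OO\left(|z|^{-\Re(u)}\exp\Big(2\Re(z)\big(1-\beta\cot\beta-\log(|z|/\nu)\big)\Big)\right).$$
As $0\leq\beta\cot\beta\leq1$, the exponent is non-positive on each part of $\Lambda$. Hence, $\gamma(z)=\OO(|z|^{-\Re(u)})$ there, uniformly in $\nu$ and $\rho$.

For $|z|\geq\ell$ we have $E(z)=\OO(1/z)$, uniformly in $\nu$. Insert the identity
$$\frac1{z-v}=\sum_{m=0}^{M-1}\frac{(v+u)_m}{(z+u)_{m+1}}+\frac{(v+u)_M}{(z+u)_M(z-v)}$$
into Cauchy's formula $2\pi iE(z)=\oint_{|v|=\ell}E(v)\,dv/(z-v)$. This yields
$$E(z)=\sum_{m=0}^{M-1}\frac{p_m(\ell)}{(z+u)_{m+1}}+\OO\left(\frac{\ell^M}{|z|^{M+1}}\right),\qquad|z|\geq\nu.$$
If $M+\Re(u)>0$, the error term contributes $\OO(\ell^M\nu^{-M-\Re(u)})$ to the integral in \eqref{mb}, uniformly in $\rho$. For the other terms, the residue theorem gives
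$$\lim_{\rho\to\infty}\frac1{2\pi i}\oint_\Lambda\frac{\gamma(z)\,dz}{(z+u)_{m+1}}=-\sum_{k=0}^\infty\frac{(-1)^k\nu^{2k}}{k!\,\Gamma(u+m+1+k)}=-\frac{J_{u+m}(2\nu)}{\nu^{u+m}}.$$
This proves the expansion for large $M$, with the weaker error $\OO((\ell/\nu)^M)$. To obtain the stated error for any $M$, we take more terms and estimate the additional ones by
$$J_\alpha(2\nu)=\frac{\cos(2\nu-\pi\alpha/2-\pi/4)+\OO(1/\nu)}{\sqrt{\pi\nu}}.$$
The final claim follows from this formula and the case $M=1$.
\end{proof}

In particular, let $r=3$, $u=1$ and $x_1+x_2+x_3=1$. If $\Re(y_1+y_2)>1/4$, the Virasoro--Shapiro amplitude has the two-parameter representation
$$\prod_{j=1}^3\frac{\Gamma(x_j)}{\Gamma(1-x_j)}=\lim_{\nu\to\infty}\sum_{k=0}^\infty\frac{(-1)^k\nu^{2w_k}}{(k!)^2}\prod_{j=1}^2\frac{\Gamma(b_{k,j})}{\Gamma(1-b_{k,j})}\left(\sum_{j=1}^3\frac1{x_j+k}-\sum_{j=1}^2\frac1{y_j+k}\right).$$

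\section*{Appendix. Two estimates}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{dual}]
We use the notation of \S\ref{tri} and \S\ref{nps}. The integrand of \eqref{kn} has the form
$$I=\prod_{p=1}^nv_p^{x_{\{p,\infty\}}-1}\prod_{1\leq a\leq b\leq n}H_{a,b}^{c_{a,b}}.$$
Each $c_{a,b}$ is an affine function of those $x_{\{i,j\}}$ for which $i\leq a\leq b\leq j\leq n+1$. Fix $D\in T$, and let $\x'$ denote the variables other than $x_D$.

We first work in the domain where all variables have positive real part. By dihedral symmetry, we may take $D=\{p,\infty\}$. Write $I=v_p^{x_D-1}I_0$, and let $\phi(z)$ be the integral of $I_0|_{v_p=z}$ over the other $v_i$, using principal branches. We consider $z$ in
$$\Delta=\{z\neq1:\ |z|<2,\ |\arg(1-z)|<3\pi/4\},$$
and $\x'$ in a compact set where all real parts exceed some $\varepsilon>0$. If $v_p$ is real with $|1-z|/12\leq1-v_p\leq|1-z|/6$, then
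$$|1-zt|=|(1-t)+t(1-z)|\asymp1-v_pt,\qquad0\leq t\leq1,$$
with absolute constants. Hence, $|I_0|$ at $z$ is bounded by a constant times $|I_0|$ at any such $v_p$. Averaging over this interval gives
$$|\phi(z)|\leq C|1-z|^{\varepsilon-1}\int_{(0,1)^n}(1-v_p)^{-\varepsilon}|I_0|\,d\mathbf v.$$
By \eqref{tel}, $1-v_p$ is the product of $u_E$ over all $E$ crossing $D$. So the last integral is a value of $A$ at a point with positive coordinates, and it is bounded on our compact set. The same comparison shows that $\phi$ is holomorphic in $z\in\Delta$ and in $\x'$.

We now use the transfer theorem of Flajolet and Odlyzko \cite[Thm.\ 1]{fo}. If a function is holomorphic in $\Delta$ and bounded there by $|1-z|^{\varepsilon-1}$, then its Taylor coefficients at $0$ are $\OO(k^{-\varepsilon})$, with a constant depending only on $\varepsilon$. Thus $\phi(z)=\sum_k\phi_k(\x')z^k$, where $\phi_k=\OO(k^{-\varepsilon})$ uniformly on the compact set. This justifies termwise integration over $v_p$, which gives
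\begin{equation}\label{one}
A(\x)=\sum_{k=0}^\infty\frac{\phi_k(\x')}{x_D+k}.
\end{equation}
If $E$ crosses $D$, then $u_E=1$ at $v_p=0$. Therefore, the coefficient of $v_p^k$ in $I_0$ is a polynomial of degree at most $k$ in $x_E$, and so is its integral $\phi_k$.

It remains to continue \eqref{one} in the variables $x_E$ with $E\in T\setminus\{D\}$. For such an $E$, rotate the labels so that $E=\{p,\infty\}$, where $p$ is not an endpoint of $D$. Since $D$ does not cross $E$, the exponents $c_{a,b}$ with $a\leq p\leq b$ do not involve $x_D$. The function $v_p(1-v_p)I$ vanishes at $v_p=0$ and $v_p=1$, and its derivative in $v_p$ is
$$I\cdot\Bigg(x_E-(x_E+1)v_p-\sum_{a\leq p\leq b}c_{a,b}\,v_a\dotsm v_b\,\frac{H_{p,p}}{H_{a,b}}\Bigg).$$
By \eqref{tel}, $H_{p,p}/H_{a,b}$ is a product of cross-ratios. Integrating over the cube therefore expresses $x_EA(\x)$ as a finite linear combination of shifts $A(\x+\alpha)$, with $\alpha\in\N^V$ and $\alpha_E\geq1$. The coefficients are polynomials in $\x'$.

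Fix $M\in\N$. Starting from $A(\x)$, apply the relation for $E$ to any term $A(\x+\alpha)$ with $\alpha_E<M$, and repeat this for all $E\in T\setminus\{D\}$. Each step introduces the denominator $x_E+\alpha_E$, increases $\alpha_E$ and decreases no component of $\alpha$. So the process terminates, and no denominator is repeated. We obtain a finite sum
$$A(\x)\prod_{E\in T\setminus\{D\}}(x_E)_M=\sum_\alpha q_\alpha(\x')A(\x+\alpha),$$
where the $q_\alpha$ are polynomials and $\alpha_E\geq M$ for all $E\in T\setminus\{D\}$. Inserting \eqref{one}, with $\phi_k=0$ for $k<0$, gives
$$\frac{A(\x)}{\Gamma_T}=\sum_{k=0}^\infty\frac1{\Gamma(x_D)(x_D+k)}\cdot\frac{\sum_\alpha q_\alpha(\x')\phi_{k-\alpha_D}(\x'+\alpha')}{\prod_{E\in T\setminus\{D\}}\Gamma(x_E+M)}.$$
The first factor is entire and locally uniformly $\OO(1/k)$. Hence, the series converges normally on the part of $\Omega_T$ where $\Re(x_E)>-M$ for $E\in T\setminus\{D\}$. Its $k$-th term is $\Pi_{D,k}A/\Gamma_T$, and the polynomiality of the residues persists by analytic continuation. Since $M$ and $D\in T$ are arbitrary, the lemma follows.
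\end{proof}

\begin{proof}[Proof of Lemma \ref{gam}]
Put $c=\sigma/d$. The factor with $j=0$ is
$$\Gamma(-\psi(\zeta))=-\frac\pi{\sin(\pi\psi(\zeta))\,\Gamma(1+\psi(\zeta))},\qquad\Gamma(1+\psi(\zeta))\sim\sqrt{2\pi}\,\zeta^{\zeta+1/2-c}e^{-\zeta}.$$
For $1\leq j<d$, the argument of the $j$-th factor is $e^{i\theta_j}\zeta+c+\OO(1/\zeta)$, where $\theta_j=2\pi j/d-\pi$. Since $|\theta_j+\arg\zeta|\leq\pi-\pi/(2d)$, Stirling's formula shows that this factor is uniformly asymptotic to
$$\sqrt{2\pi}\exp\Big(\big(e^{i\theta_j}\zeta+c-\tfrac12\big)(\log\zeta+i\theta_j)-e^{i\theta_j}\zeta\Big).$$
The lemma follows on multiplying these expressions and using the elementary sums
\[\sum_{j=1}^{d-1}e^{i\theta_j}=1,\qquad\sum_{j=1}^{d-1}\theta_j=0,\qquad\sum_{j=1}^{d-1}i\theta_je^{i\theta_j}=-\pi\cot\frac\pi d.\qedhere\]
\end{proof}

\end{document}
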